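\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal{G}_s}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}_1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Concentrated vortices for the gSQG equation]
{A short construction of concentrated vortices for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao, Qin, Zhan and Zou on co-rotating vortices and translating vortex pairs for the generalized surface quasi-geostrophic equation, with a bounded monotone profile that may be discontinuous. Both families come from one application of Schauder's theorem. The estimates follow from an elementary reflection inequality, and no variational argument is needed.
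\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{gsqg}
\partial_t\vartheta+\mathbf{v}\cdot\nabla\vartheta=0,\qquad
\mathbf{v}=\nabla^\perp(-\Delta)^{-s}\vartheta
\end{equation}
for a scalar $\vartheta(x,t)$ on the plane. Here $0<s<1$, $(a_1,a_2)^\perp=(a_2,-a_1)$, and
\begin{equation*}
(-\Delta)^{-s}\omega=\G\omega:=G_s*\omega,\qquad
G_s(z)=\frac{c_s}{|z|^{2-2s}},\qquad c_s=\frac{\Gamma(1-s)}{2^{2s}\pi\Gamma(s)}.
\end{equation*}
The value $s=1/2$ gives the SQG equation \cite{CMT}, and the planar Euler equation is the formal limit as $s\uparrow1$.

Solutions of \eqref{gsqg} that move rigidly have mostly been found in two ways. The first is perturbative. It includes the smooth rotating solutions of Castro, C\'ordoba and G\'omez-Serrano \cite{CCG}, the patches of Hmidi and Mateu \cite{HM} and Garc\'ia \cite{Gar}, and the Lyapunov--Schmidt construction of Ao et al.\ \cite{Ao} for power profiles. The second is variational. Gravejat and Smets \cite{GS} obtained smooth travelling waves in this way, and Godard-Cadillac, Gravejat and Smets \cite{GGS} obtained co-rotating patches by extending the method of Turkington \cite{Tur}. Cao, Qin, Zhan and Zou treated rearrangement classes in \cite{CQZZ2} and general bounded monotone profiles in \cite{CQZZ}. Further travelling waves were found by Cao, Lai and Qin \cite{CLQ}.

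Our aim is a simpler proof of the two main theorems of \cite{CQZZ}. The argument given there, like that of \cite{GGS}, starts from a penalized energy. It then uses angular Steiner symmetrization, bounds on two Lagrange multipliers, removal of the penalty, the Riesz rearrangement inequality, concentration compactness, and two successive localizations of the support. None of these steps occurs below, and no linearized operator has to be inverted.

Let $Q_\phi$ be the counterclockwise rotation by the angle $\phi$. The function $\vartheta(x,t)=\omega(Q_{-\alpha t}x)$ is a weak solution of \eqref{gsqg} when
\begin{equation}\label{weakro}
\int_{\R^2}\omega\,\nabla^\perp\Big(\G\omega+\frac{\alpha}{2}|x|^2\Big)\cdot\nabla\varphi\,dx=0,
\qquad\forall\,\varphi\in C_0^\infty(\R^2).
\end{equation}
For $s\ge1/2$ this integral is defined whenever $\omega$ is bounded with compact support (Lemma \ref{riesz}). Throughout, the profile $f:\R\to\R$ satisfies the hypothesis of \cite{CQZZ}:
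\begin{itemize}
\item[(A)] $f$ is bounded and nondecreasing, $f=0$ on $(-\infty,0]$, and $f>0$ on $(0,\infty)$.
\end{itemize}
We write $B_r(x)$ for open discs and $\boldsymbol{\delta}_x$ for the Dirac mass at $x$, and we set
\begin{equation*}
\e=(1,0),\qquad R=2+\big(\pi f(1)\big)^{-1/2}.
\end{equation*}

\begin{theorem}\label{thm1}
Let $1/2\le s<1$, let $f$ satisfy {\rm(A)}, let $N\ge2$ be an integer, and put $q_k=Q_{2k\pi/N}\e$. There are $\ep_0,c>0$ such that, for each $\ep\in(0,\ep_0]$, equation \eqref{gsqg} has a global rotating solution $\vartheta_\ep$ for which the following hold.
\begin{itemize}
\item[(i)] $\vartheta_\ep(x,t)=\omega_{ro,\ep}(Q_{-\alpha_\ep t}x)$, where $\omega_{ro,\ep}\in L^\infty(\R^2)$ and $\alpha_\ep\in\R$ satisfy \eqref{weakro}.
\item[(ii)] $\omega_{ro,\ep}(Q_{2\pi/N}x)=\omega_{ro,\ep}(x)$ for all $x\in\R^2$.
\item[(iii)] For some $\mu_{ro,\ep}\in\R$,
\begin{equation*}
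\omega_{ro,\ep}=\frac1{\ep^2}f\circ\psi_{ro,\ep},\qquad
\psi_{ro,\ep}:=\G\omega_{ro,\ep}+\frac{\alpha_\ep}{2}|x|^2-\mu_{ro,\ep},
\end{equation*}
everywhere in the disc $B_{c\ep^{s-1}}(0)$, which contains $\supp(\omega_{ro,\ep})$.
\item[(iv)] $\supp(\omega_{ro,\ep})\subset\bigcup_{k=0}^{N-1}B_{R\ep}(q_k)$, and $\omega_{ro,\ep}\rightharpoonup\sum_{k=0}^{N-1}\boldsymbol{\delta}_{q_k}$ as measures when $\ep\to0^+$.
\item[(v)] We have
\begin{equation*}
\alpha_\ep=\alpha_*+O(\ep^2),\qquad
\alpha_*:=\sum_{k=1}^{N-1}\frac{c_s(1-s)}{|\e-q_k|^{2-2s}},
\end{equation*}
and $\ep^{2-2s}\mu_{ro,\ep}$ lies between two positive constants independent of $\ep$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{CQZZ} the identity in (iii) is stated without a domain, and it is proved on fixed annular sectors around the points $q_k$. It cannot hold on the whole plane. Indeed, (v) forces $\psi_{ro,\ep}>0$ for $|x|\ge C\ep^{s-1}$, where $\omega_{ro,\ep}$ vanishes. The radius in (iii) therefore has the best possible order. The explicit value of $R$ and the rate $O(\ep^2)$ are by-products of the proof.
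\end{remark}

We turn to travelling waves. The function $\vartheta(x,t)=\omega(x_1,x_2+Wt)$ is a weak solution of \eqref{gsqg} when
\begin{equation}\label{weaktr}
\int_{\R^2}\omega\,\nabla^\perp(\G\omega-Wx_1)\cdot\nabla\varphi\,dx=0,
\qquad\forall\,\varphi\in C_0^\infty(\R^2).
\end{equation}

\begin{theorem}\label{thm2}
Let $1/2\le s<1$, let $f$ satisfy {\rm(A)}, let $W>0$, and put
\begin{equation*}
d=\left(\frac{\Gamma(2-s)}{4\pi W\,\Gamma(s)}\right)^{\frac1{3-2s}}.
\end{equation*}
There is $\ep_0>0$ such that, for each $\ep\in(0,\ep_0]$, equation \eqref{gsqg} has a global travelling-wave solution $\vartheta_\ep$ for which the following hold.
\begin{itemize}
\item[(i)] $\vartheta_\ep(x,t)=\omega_{tr,\ep}(x_1,x_2+Wt)$, where $\omega_{tr,\ep}\in L^\infty(\R^2)$ satisfies \eqref{weaktr}.
\item[(ii)] $\omega_{tr,\ep}$ is odd in $x_1$.
\item[(iii)] For some $\mu_{tr,\ep}\in\R$,
\begin{equation*}
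\omega_{tr,\ep}=\frac1{\ep^2}f\circ\psi_{tr,\ep},\qquad
\psi_{tr,\ep}:=\G\omega_{tr,\ep}-Wx_1-\mu_{tr,\ep},
\end{equation*}
everywhere in $\R^2_+:=\{x_1>0\}$.
\item[(iv)] $\supp(\omega_{tr,\ep})\cap\R^2_+\subset B_{R\ep}(d_\ep\e)$ with $d_\ep=d+O(\ep^2)$, and $\omega_{tr,\ep}\rightharpoonup\boldsymbol{\delta}_{d\e}-\boldsymbol{\delta}_{-d\e}$ as measures when $\ep\to0^+$.
\item[(v)] $\ep^{2-2s}\mu_{tr,\ep}$ lies between two positive constants independent of $\ep$.
\end{itemize}
\end{theorem}

\begin{remark}
Here too (iii) needs a domain, because $f\ge0$ while $\omega_{tr,\ep}$ is odd. Theorems \ref{thm1} and \ref{thm2} contain every assertion of the two main theorems of \cite{CQZZ}. We do not claim that the solutions built here coincide with the energy maximizers built there.
\end{remark}

The idea of the proof is as follows. After rescaling, one vortex is a density $\zeta$ of unit mass on $B_R(0)$. It has to be a given monotone function of $\G\zeta$ plus a small smooth term. Let $m$ be its centre of mass. For small $\kappa>0$ the kernel $G_s(z)+\kappa|z|^2$ is still radially decreasing for $|z|\le2R$, and
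\begin{equation}\label{idea}
\G\zeta(x)-2\kappa\,m\cdot x=\big((G_s+\kappa|\cdot|^2)*\zeta\big)(x)-\kappa|x|^2+\text{const}.
\end{equation}
Subtracting a linear term from the stream function thus creates a confining potential $-\kappa|x|^2$, which dominates the small term. As a result, a convex class of densities that are monotone under certain reflections is mapped into itself. The same potential keeps the support away from $\partial B_R(0)$ and makes all level sets negligible, so the jumps of $f$ do no harm. Schauder's theorem gives a fixed point. The angular velocity, or the width of the pair, is selected at the same time so that $m=0$, and then the linear term disappears.

Several ingredients are borrowed. The reflection identity \eqref{refl} is the usual one from polarization and from moving planes in integral form \cite{BS,CLO}. The monotone class is a variant of the $\rho$-reflection property of Feldman and Kim \cite{FK}, with a segment in place of their ball. Updating the vorticity from its stream function under integral constraints is a classical numerical scheme \cite{ET}. Fixed-point constructions of Euler patches appear in work of Huang and Tong \cite{HT}, Huang, Tong and Zheng \cite{HTZ}, and del Pino, Musso and Wei \cite{DMW}. Solving up to a translation term and then removing it with a free parameter is the pattern of a Lyapunov--Schmidt reduction, as in \cite{Ao}. We remove it by the standard device that deduces the Poincar\'e--Miranda theorem from Brouwer's. A balance of forces like \eqref{force} determines $\lim\alpha_\ep$ in \cite{CQZZ}. What we have not seen elsewhere is the use of \eqref{idea} to obtain an invariant class.

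Section \ref{Sec2} solves a problem for a single vortex and deduces Theorem \ref{thm1}. Section \ref{Sec3} deduces Theorem \ref{thm2} from the same result. Section \ref{Sec4} records three standard facts.

\section{Construction of co-rotating vortices}\label{Sec2}

From now on $1/2\le s<1$ and $f$ satisfies (A).

\subsection{The problem for a single vortex}

Near one vortex, the other vortices and the moving frame act through a smooth kernel that depends on a parameter. Accordingly, let $I=[\beta_-,\beta_+]$ and $r_0>0$, and let $H(\beta,x,z)$ be smooth for $\beta\in I$ and $|x|,|z|\le r_0$. We assume:
\begin{itemize}
\item[(H1)] $H$ is unchanged when $x_2$ and $z_2$ both change sign;
\item[(H2)] the function $g(\beta):=\partial_{x_1}H(\beta,0,0)$ satisfies $g(\beta_-)g(\beta_+)<0$.
\end{itemize}
The constants $C$, those implied by $O(\cdot)$, and the meaning of ``small $\ep$'' depend only on $s$, $f$ and $H$.

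\begin{proposition}\label{prop}
There is $\eta>0$ with the following property. For every small $\ep>0$ there are $\beta_\ep\in I$, $\mu_\ep\in\R$ and a bounded function $\omega_\ep\ge0$, with $\supp(\omega_\ep)\subset B_{R\ep}(0)$ and $\int\omega_\ep=1$, such that:
\begin{itemize}
\item[(a)] $\omega_\ep=\ep^{-2}f\circ\psi_\ep$ in $B_{R\ep}(0)$, and $\int\omega_\ep\nabla^\perp\psi_\ep\cdot\nabla\varphi\,dx=0$ for all $\varphi\in C_0^\infty(\R^2)$, where
\begin{equation*}
\psi_\ep(x):=\G\omega_\ep(x)+\int H(\beta_\ep,x,z)\,\omega_\ep(z)\,dz-\mu_\ep;
\end{equation*}
\item[(b)] $\G\omega_\ep-\mu_\ep\le-\eta\,\ep^{2s-2}$ outside $B_{R\ep}(0)$, and $\eta\le\ep^{2-2s}\mu_\ep\le C$;
\item[(c)] $g(\beta_\ep)=O(\ep^2)$.
\end{itemize}
\end{proposition}

The next three subsections prove this. Replacing $\beta$ by $-\beta$ if necessary, we assume there that $g(\beta_-)>0>g(\beta_+)$.

\subsection{A reflection inequality}

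For $x,y\in\R^2$, write $x\preceq y$ if $|x-p|\le|y-p|$ for both $p=\e/2$ and $p=-\e/2$. Equivalently,
\begin{equation}\label{order}
x\preceq y\quad\Longleftrightarrow\quad|y|^2-|x|^2\ge|y_1-x_1|.
\end{equation}
Hence $x\preceq y$ implies $|x|\le|y|$. In the other direction,
\begin{equation}\label{cases}
x\preceq y\quad\text{if }|y|\ge|x|+1,\quad\text{and also if }x_1=y_1\text{ and }|x_2|\le|y_2|.
\end{equation}
Let $D=\overline{B_R(0)}$. Let $\A$ be the set of measurable functions $\zeta:\R^2\to[0,\sup f]$ such that
\begin{equation*}
\zeta=0\ \text{outside }D,\qquad\int\zeta=1,\qquad\zeta(x)\ge\zeta(y)\ \text{whenever }x\preceq y.
\end{equation*}
This set is convex and contains $f(1)\mathbf{1}_{B_{R-2}(0)}$. By \eqref{cases}, every $\zeta\in\A$ is even in $x_2$, so its centre of mass is $X(\zeta)\e$ with $X(\zeta):=\int z_1\zeta(z)\,dz$. Put
\begin{equation*}
\lambda=\ep^{2-2s},\qquad\kappa=(1-s)c_s(2R)^{2s-4}.
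\end{equation*}
To each $(\zeta,\beta)\in\A\times I$ we attach the function
\begin{equation}\label{u}
u(x)=\G\zeta(x)-2\kappa X(\zeta)x_1+\lambda h(x),\qquad
h(x)=\int H(\beta,\ep x,\ep z)\,\zeta(z)\,dz.
\end{equation}
By Lemma \ref{riesz}, $u\in C(D)\cap H^1(B_R(0))$ and $|u|\le C$ on $D$.

\begin{lemma}\label{key}
For small $\ep$ and all $(\zeta,\beta)\in\A\times I$,
\begin{equation}\label{mono}
u(x)-u(y)\ge\frac\kappa2\big(|y|^2-|x|^2\big)\qquad\text{whenever }x,y\in D\text{ and }x\preceq y.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x\ne y$. By the choice of $\kappa$, the function $K(r)=c_sr^{2s-2}+\kappa\min\{r,2R\}^2$ is decreasing on $(0,\infty)$. Put $v=K(|\cdot|)*\zeta$. Let $\Pi$ be the half-plane $\{z:|z-x|\le|z-y|\}$, and let $\sigma$ be the reflection in $\partial\Pi$, which exchanges $x$ and $y$. Since $x\preceq y$, both points $\pm\e/2$ lie in $\Pi$. Hence $z\preceq\sigma z$ for every $z\in\Pi$, and
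\begin{equation}\label{refl}
v(x)-v(y)=\int_\Pi\big[K(|x-z|)-K(|y-z|)\big]\big[\zeta(z)-\zeta(\sigma z)\big]\,dz\ge0.
\end{equation}
Expanding the square in $K$, as in \eqref{idea}, gives $u=v-\kappa|\cdot|^2+\lambda h+\text{const}$ on $D$. Therefore
\begin{equation*}
u(x)-u(y)\ge\kappa\big(|y|^2-|x|^2\big)-\lambda|h(x)-h(y)|.
\end{equation*}
On the square $[-R,R]^2$ we have $\|h\|_{C^2}\le C$, and $h$ is even in its second variable by (H1). So $|\partial_1h(z)|\le C$ and $|\partial_2h(z)|\le C|z_2|$ there. It follows that
\begin{equation*}
|h(x)-h(y)|\le C\big(|y_1-x_1|+|y_2^2-x_2^2|\big)\le C\big(|y|^2-|x|^2\big),
\end{equation*}
where the last step uses $|y_2^2-x_2^2|\le|y|^2-|x|^2+2R|y_1-x_1|$ and \eqref{order}. It remains to take $\ep$ so small that $C\lambda\le\kappa/2$.
\end{proof}

\subsection{The fixed point}

By \eqref{cases} and \eqref{mono}, a level set of $u$ in $D$ meets each vertical line in at most two points, so it has measure zero. Since $f$ has at most countably many discontinuities,
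\begin{equation}\label{ae}
\text{for every }\nu\in\R,\quad f\text{ is continuous at }\frac{u(x)-\nu}{\lambda}\text{ for a.e. }x\in D.
\end{equation}

\begin{lemma}\label{level}
For small $\ep$ and all $(\zeta,\beta)\in\A\times I$, there is $\nu\in\R$ such that
\begin{equation*}
T(\zeta,\beta):=\mathbf{1}_D\,f\Big(\frac{u-\nu}{\lambda}\Big)
\end{equation*}
has integral $1$. For any such $\nu$ we have $T(\zeta,\beta)\in\A$ and
\begin{equation}\label{nu}
\max_{\partial D}u+\frac\kappa4<\nu<\max_Du.
\end{equation}
Up to a null set, $T(\zeta,\beta)$ does not depend on the choice of $\nu$.
\end{lemma}

\begin{proof}
The function $M(\nu)=\int_Df((u-\nu)/\lambda)\,dx$ is continuous, by \eqref{ae} and dominated convergence. It vanishes for $\nu\ge\max_Du$. If $\nu\le\max_{\partial D}u+\kappa/4$, then \eqref{cases} and \eqref{mono} give $u-\nu\ge\kappa/4$ on $B_{R-1}(0)$. For small $\ep$ we have $\lambda\le\kappa/4$, and then $M(\nu)\ge\pi(R-1)^2f(1)>1$. Thus $M(\nu)=1$ has a solution, and every solution satisfies \eqref{nu}.

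If $x\preceq y$ and $y\in D$, then $x\in D$ and $u(x)\ge u(y)$. Since $f$ is nonnegative and nondecreasing, $T(\zeta,\beta)\in\A$. Finally, two admissible values of $\nu$ give pointwise ordered functions with the same integral, and these agree almost everywhere.
\end{proof}

Let $P:\R\to I$ be the nearest-point projection.

\begin{lemma}\label{fix}
For small $\ep$ there is $(\zeta,\beta)\in\A\times I$ such that
\begin{equation}\label{fp}
\zeta=T(\zeta,\beta),\qquad\beta=P\big(\beta+X(\zeta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Regard $\A$ as a bounded convex subset of $L^2(D)$. It is closed: a convergent sequence has a subsequence that converges a.e., and the pointwise upper limit of this subsequence belongs to $\A$. Hence $\A$ is weakly sequentially compact.

Suppose that $\zeta_n\rightharpoonup\zeta$ in $\A$ and $\beta_n\to\beta$ in $I$, and let $u_n,\nu_n$ correspond to $(\zeta_n,\beta_n)$. The $\zeta_n$ are uniformly bounded, so they also converge weakly-star in $L^\infty(D)$. Since $G_s(x-\cdot)\in L^1(D)$, it follows that $u_n\to u$ pointwise on $D$. The $\nu_n$ are bounded by \eqref{nu}. Along any subsequence on which $\nu_n$ has a limit $\nu$, \eqref{ae} and dominated convergence give
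\begin{equation*}
f\Big(\frac{u_n-\nu_n}{\lambda}\Big)\to f\Big(\frac{u-\nu}{\lambda}\Big)\quad\text{in }L^2(D).
\end{equation*}
The limit has integral $1$, so it is $T(\zeta,\beta)$. Therefore $T(\zeta_n,\beta_n)\to T(\zeta,\beta)$ strongly.

This shows that the map $(\zeta,\beta)\mapsto\big(T(\zeta,\beta),P(\beta+X(\zeta))\big)$ of $\A\times I$ into itself is continuous and has relatively compact range. Theorem \ref{schauder} provides a fixed point.
\end{proof}

\subsection{Removal of the linear term}

Fix a solution $(\zeta,\beta)$ of \eqref{fp}, with its function $u$ and level $\nu$. After a change on a null set, $\zeta=\mathbf{1}_Df((u-\nu)/\lambda)$ everywhere. Put
\begin{equation*}
F(\tau)=\int_0^\tau f,\qquad\Phi=\lambda\,\mathbf{1}_D\,F\Big(\frac{u-\nu}{\lambda}\Big).
\end{equation*}
By \eqref{nu}, $u<\nu$ near $\partial D$, so $\zeta$ and $\Phi$ have compact support in $B_R(0)$. By \eqref{ae} and Lemma \ref{chain},
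\begin{equation}\label{grad}
\Phi\in H^1(\R^2),\qquad\nabla\Phi=\zeta\nabla u.
\end{equation}

\begin{lemma}\label{centre}
For small $\ep$ we have $X(\zeta)=0$ and $g(\beta)=O(\ep^2)$.
\end{lemma}

\begin{proof}
We have $\int\zeta\,\partial_1u=0$ by \eqref{grad}, and $\int\zeta\,\partial_1\G\zeta=0$ by Lemma \ref{riesz}. So \eqref{u} gives
\begin{equation}\label{force}
\frac{2\kappa}{\lambda\ep}\,X(\zeta)=\iint(\partial_{x_1}H)(\beta,\ep x,\ep z)\,\zeta(x)\zeta(z)\,dx\,dz=g(\beta)+O(\ep).
\end{equation}
If $X(\zeta)>0$, then \eqref{fp} forces $\beta=\beta_+$, and the right side of \eqref{force} is negative for small $\ep$. If $X(\zeta)<0$, then $\beta=\beta_-$, and the right side is positive. Both cases are impossible, so $X(\zeta)=0$ and the double integral vanishes.

Now expand $(\partial_{x_1}H)(\beta,\ep x,\ep z)$ in powers of $\ep$. The first-order terms integrate to zero, because $\zeta$ has its centre of mass at the origin. Hence $0=g(\beta)+O(\ep^2)$.
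\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $\omega_\ep(x)=\ep^{-2}\zeta(x/\ep)$, $\beta_\ep=\beta$ and $\mu_\ep=\nu/\lambda$. Lemma \ref{centre} gives (c). Since $X(\zeta)=0$,
\begin{equation*}
(\G\omega_\ep)(\ep x)=\frac{\G\zeta(x)}{\lambda}\quad(x\in\R^2),\qquad
\psi_\ep(\ep x)=\frac{u(x)-\nu}{\lambda}\quad(x\in D).
\end{equation*}
This proves the first identity in (a). The second follows by rescaling from
\begin{equation*}
\int\zeta\,\nabla^\perp u\cdot\nabla\varphi\,dx=\int\nabla^\perp\Phi\cdot\nabla\varphi\,dx=0,\qquad\varphi\in C_0^\infty(\R^2).
\end{equation*}
For (b), let $|x|\ge R$ and $x^*=Rx/|x|$. Then $|x-z|\ge|x^*-z|$ for all $z\in D$. By \eqref{nu}, for small $\ep$,
\begin{equation*}
0\le\G\zeta(x)\le\G\zeta(x^*)=u(x^*)-\lambda h(x^*)\le\nu-\frac\kappa4+C\lambda\le\nu-\frac\kappa8.
\end{equation*}
Together with $\nu<\max_Du\le C$, this is (b) with $\eta=\kappa/8$.
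\end{proof}

\subsection{The co-rotating solutions}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $Q=Q_{2\pi/N}$. Take $I=[\alpha_*/2,2\alpha_*]$, $r_0=\frac12\sin\frac\pi N$ and
\begin{equation*}
H(\beta,x,z)=\sum_{k=1}^{N-1}G_s\big(Q^k(\e+x)-\e-z\big)+\frac\beta2|\e+x|^2.
\end{equation*}
Changing the signs of $x_2$ and $z_2$ exchanges the terms $k$ and $N-k$, so (H1) holds. From $\nabla G_s(z)=-(2-2s)c_s|z|^{2s-4}z$ and $(q_k-\e)\cdot q_k=\frac12|q_k-\e|^2$ we get
\begin{equation*}
g(\beta)=\beta+\sum_{k=1}^{N-1}\nabla G_s(q_k-\e)\cdot q_k=\beta-\alpha_*,
\end{equation*}
so (H2) holds. Apply Proposition \ref{prop} and set
\begin{equation*}
\omega_{ro,\ep}(x)=\sum_{k=0}^{N-1}\omega_\ep(Q^kx-\e),\qquad\alpha_\ep=\beta_\ep,\qquad\mu_{ro,\ep}=\mu_\ep.
\end{equation*}
Then (ii) and (iv) are immediate, and (v) follows from (b) and (c). The function
\begin{equation}\label{psiro}
\psi_{ro,\ep}(x)=\sum_{k=0}^{N-1}(\G\omega_\ep)(Q^kx-\e)+\frac{\alpha_\ep}{2}|x|^2-\mu_\ep
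\end{equation}
is invariant under $Q$, and $\psi_{ro,\ep}(\e+x)=\psi_\ep(x)$ for $|x|<R\ep$. By (a) and rotation invariance, the identity in (iii) holds on each of the disjoint discs $B_{R\ep}(q_k)$, and each disc contributes zero to the integral in \eqref{weakro}. This proves (i).

Finally, let $x$ lie outside these discs, so that $\omega_{ro,\ep}(x)=0$. Apply (b) to a term of \eqref{psiro} for which $|Q^kx-\e|$ is least. The other terms of the sum have $|Q^kx-\e|\ge\sin(\pi/N)$, so they are at most $C$. Hence
\begin{equation*}
\psi_{ro,\ep}(x)\le-\eta\,\ep^{2s-2}+C+\alpha_*|x|^2.
\end{equation*}
Put $c=\sqrt{\eta/(2\alpha_*)}$. For small $\ep$ the right side is negative when $|x|<c\ep^{s-1}$, and then $f(\psi_{ro,\ep}(x))=0$. This completes the proof of (iii).
\end{proof}

\section{Construction of translating vortex pairs}\label{Sec3}

The parameter $\beta$ is now half the distance between the two vortices.

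\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\bar x=(-x_1,x_2)$. Take $I=[d/2,2d]$, $r_0=d/4$ and
\begin{equation*}
H(\beta,x,z)=-G_s(\bar x-2\beta\e-z)-W(\beta+x_1).
\end{equation*}
Then (H1) is clear, and (H2) holds because
\begin{equation*}
g(\beta)=\frac{(2-2s)c_s}{(2\beta)^{3-2s}}-W=W\Big(\big(d/\beta\big)^{3-2s}-1\Big).
\end{equation*}
Apply Proposition \ref{prop} and set
\begin{equation*}
d_\ep=\beta_\ep,\qquad\omega_{tr,\ep}(x)=\omega_\ep(x-d_\ep\e)-\omega_\ep(\bar x-d_\ep\e),\qquad\mu_{tr,\ep}=\mu_\ep.
\end{equation*}
Then (ii) is immediate, (iv) follows from (c), and (v) follows from (b).

For $|x|<R\ep$ we have $\psi_{tr,\ep}(d_\ep\e+x)=\psi_\ep(x)$, so (a) gives (iii) on $B_{R\ep}(d_\ep\e)$. At every other point $x$ of $\R^2_+$, (b) gives
\begin{equation*}
\psi_{tr,\ep}(x)\le(\G\omega_\ep)(x-d_\ep\e)-\mu_\ep<0,
\end{equation*}
so both sides of the identity in (iii) vanish.

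To prove (i), let $\varphi\in C_0^\infty(\R^2)$ and $\bar\varphi(x)=\varphi(\bar x)$. Both $\omega_{tr,\ep}$ and $\G\omega_{tr,\ep}-Wx_1$ are odd in $x_1$. Hence the integral in \eqref{weaktr} equals
\begin{equation*}
\int_{\R^2_+}\omega_{tr,\ep}\,\nabla^\perp\psi_{tr,\ep}\cdot\nabla(\varphi-\bar\varphi)\,dx,
\end{equation*}
which is zero by (a).
\end{proof}

\section{Auxiliary results}\label{Sec4}

We record the three standard facts used above. The first is Schauder's theorem, in the form given in \cite[Corollary 11.2]{GT}.

\begin{theorem}\label{schauder}
Let $\mathcal{C}$ be a nonempty closed convex subset of a Banach space. Every continuous map $\mathcal{C}\to\mathcal{C}$ with relatively compact range has a fixed point.
\end{theorem}

The assumption $s\ge1/2$ enters only through the next lemma.

\begin{lemma}\label{riesz}
Let $1/2\le s<1$, and let $\zeta\in L^\infty(\R^2)$ be real-valued with compact support. Then $\G\zeta$ is continuous, $|\G\zeta|\le C(\|\zeta\|_{L^\infty}+\|\zeta\|_{L^1})$, $\nabla\G\zeta\in L^2(\R^2)$, and $\int\zeta\,\nabla\G\zeta\,dx=0$.
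\end{lemma}

\begin{proof}
The first two claims hold because $G_s$ is locally integrable and is bounded outside $B_1(0)$. The Fourier transform of $G_s$ is $|\xi|^{-2s}$ (see \cite[Chapter V, \S1]{St}), so that of $\nabla\G\zeta$ is $i\xi|\xi|^{-2s}\hat\zeta$. This function lies in $L^2$, since $\hat\zeta\in L^2\cap L^\infty$ and $-1<1-2s\le0$. By Plancherel's theorem, $\int\zeta\,\nabla\G\zeta\,dx$ is a constant multiple of $\int\xi|\xi|^{-2s}|\hat\zeta|^2d\xi$, and the integrand is odd.
\end{proof}

\begin{lemma}\label{chain}
Let $f$ satisfy {\rm(A)} and let $F(\tau)=\int_0^\tau f$. Suppose that $w\in H^1(B_R(0))$ and that $f$ is continuous at $w(x)$ for a.e.\ $x$. Then $F(w)\in H^1(B_R(0))$ and $\nabla(F(w))=f(w)\nabla w$.
\end{lemma}

\begin{proof}
The functions $F_n(\tau)=n\int_\tau^{\tau+1/n}F$ are of class $C^1$ with $0\le F_n'\le\sup f$, so $\nabla(F_n(w))=F_n'(w)\nabla w$. Moreover $F_n\to F$ uniformly, and $F_n'\to f$ at each continuity point of $f$. The claim follows by dominated convergence.
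\end{proof}

\end{document}
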